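\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}
\setlist[enumerate]{label=\textup{\alph*)}}

\newtheorem*{MainTheorem}{Main Theorem}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Ocal{\mathcal O}
\newcommand\Kcal{\mathcal K}
\newcommand\Parts{\mathcal P_n}
\newcommand\HH{\mathscr H}
\newcommand\LL{\mathscr L}
\newcommand\Sym{\mathfrak S}
\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\charge{{\boldsymbol\kappa}}
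\newcommand\bi{\mathbf i}
\newcommand\bc{\mathbf c}
\def\s{{\mathfrak s}}
\def\t{{\mathfrak t}}
\def\u{{\mathfrak u}}
\newcommand\tlam{{\t^\blam}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Hom{Hom}

\title[A short proof of the positive Jantzen sum formula]
  {A short proof of the positive Jantzen sum formula for cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C30, 05E10}
\keywords{Jantzen filtrations, Specht modules, graded decomposition numbers}

\begin{document}

\begin{abstract}
Mathas expressed the Jantzen sum of a Specht module of a cyclotomic Hecke algebra of type~$A$ as a non-negative combination of modular reductions of simple modules, with coefficients given by derivatives of graded decomposition numbers. We give a short proof of this formula by comparing the Specht lattice with an explicit orthogonal sublattice. The argument needs no Gram determinants, no lifting of idempotents and no integral KLR algebras, and it shows that the coefficients are non-negative without using categorification. It also corrects the coefficients in the degenerate case.
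\end{abstract}

\maketitle

\section{Introduction}

Let $\Ocal$ be a discrete valuation ring with uniformiser~$x$ and residue field~$F$, and let $S$ be an $\Ocal$-lattice with a non-degenerate symmetric bilinear form. The \textbf{Jantzen filtration} of $S_F=S/xS$ consists of the images $J_k(S_F)$ of the submodules
\[
  J_k(S)=\{u\in S\mid \<u,S\>\subseteq x^k\Ocal\},\qquad k\ge0.
\]
The individual terms are hard to describe, but their sum in a Grothendieck group can often be computed. Jantzen did this for Weyl modules~\cite[II.8.19]{Jantzen}. Sum formulas for Specht modules were found by Schaper~\cite{Schaper} for the symmetric groups, and by James and Mathas~\cite{JM97,JM00} for the Iwahori--Hecke and Ariki--Koike algebras. All of these formulas involve coefficients of both signs.

In characteristic zero, Ryom-Hansen~\cite{RH} and Yvonne~\cite{Yvonne} related the sum formula to derivatives of the coefficients of canonical bases. Mathas~\cite{M} then obtained a formula without signs over an arbitrary field. His proof is the only one that we know of, and the purpose of this paper is to give a simpler one.

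The setting is as follows, with full definitions in Section~\ref{S:Modules}. Let $F$ be a field of characteristic $p\ge0$ and let $\xi\in F^\times$ have finite quantum characteristic~$e$. Thus either $\xi\ne1$ is a primitive $e$th root of unity, or $\xi=1$ and $e=p$. Fix $n\ge1$ and a \textbf{multicharge} $\charge=(\kappa_1,\dots,\kappa_\ell)\in\Z^\ell$ with
\begin{equation}\label{E:Separation}
  \kappa_l-\kappa_{l+1}\ge n\qquad\text{for }1\le l<\ell.
\end{equation}
This is weaker than the condition imposed in~\cite{M}. Let $\HH_F$ be the cyclotomic Hecke algebra with parameter~$\xi$ and multicharge~$\charge$, and let $\Rep\HH_F$ be its Grothendieck group. Its Specht modules $S^\blam_F$ are indexed by the set $\Parts$ of $\ell$-partitions of~$n$. As in~\cite{M}, their Jantzen filtrations come from the algebra $\HH_\Ocal$ over $\Ocal=F[x]_{(x)}$ with parameter $z=x+\xi$ and multicharge~$\charge$.

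For $f>1$ let $\HH_{\C,f}$ be the algebra over~$\C$ with multicharge~$\charge$ whose parameter is a primitive $f$th root of unity~$\zeta_f$. Write $D^\bmu_{\C,f}$, for $\bmu\in\Kcal_f$, for its simple modules, and $d^f_{\blam\bmu}(q)$ for its graded decomposition numbers. When $e$ divides~$f$, let $[E^\bmu_{f,e}]\in\Rep\HH_F$ be the reduction of $[D^\bmu_{\C,f}]$.

\begin{MainTheorem}
Let $\blam\in\Parts$. If $\xi\ne1$ then, in $\Rep\HH_F$,
\[
  \sum_{k>0}[J_k(S^\blam_F)]
   =\sum_{\bmu\in\Kcal_e}(d^e_{\blam\bmu})'(1)[E^\bmu_{e,e}]
   +\sum_{r>0}(p-1)p^{r-1}\sum_{\substack{f=ep^r\\\bmu\in\Kcal_f}}
      (d^f_{\blam\bmu})'(1)[E^\bmu_{f,e}],
\]
where the sum over $r$ is omitted when $p=0$. If $\xi=1$ then
\[
  \sum_{k>0}[J_k(S^\blam_F)]
   =\sum_{r\ge0}(p-1)p^{r}\sum_{\substack{f=ep^r\\\bmu\in\Kcal_f}}
      (d^f_{\blam\bmu})'(1)[E^\bmu_{f,e}].
\]
All of the coefficients are non-negative integers, and only finitely many are non-zero.
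\end{MainTheorem}

The first formula is the Main Theorem of~\cite{M}. It is stated there for $\xi=1$ as well, but Example~\ref{Ex:Degenerate} shows that it is false in that case, and the second formula is the correction. We have also made explicit a choice that is implicit in the proof in~\cite{M}: the algebras $\HH_{\C,f}$ must have the same multicharge as~$\HH_\Ocal$. See Example~\ref{Ex:Charge}.

Our proof rests on one identity. The Jantzen sum of the Specht lattice~$S$ is the class of $S^\vee/S$, where $S^\vee$ is the dual lattice. Applying operators $1+[\rho]T_r$ to the generator of~$S$ gives orthogonal eigenvectors for the Jucys--Murphy elements. If $N$ is their span then $N\subseteq S\subseteq S^\vee\subseteq N^\vee$, and on formal characters
\begin{equation}\label{E:Sandwich}
  \ch(S^\vee/S)=\ch(N^\vee/N)-2\ch(S/N).
\end{equation}
Both terms on the right can be read off, because each operator multiplies a norm by $z[\rho-1][\rho+1]$ and a leading coefficient by~$[\rho]$. The resulting pattern $1,-2,1$ is minus a row of the Cartan matrix, which is why the KLR grading appears.

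Identity~\eqref{E:Sandwich} replaces the main part of the proof in~\cite{M}. That proof constructs a seminormal basis of the algebra, uses the integrality of the residue idempotents to build a further cellular basis, and factorises the Gram determinants of the weight spaces into cyclotomic polynomials. It also uses Li's integral basis theorem~\cite{Li} to define the modules in the first sum, and the graded categorification theorem~\cite{BK:Decomp} to show that the coefficients are non-negative. None of this is needed here.

Several ingredients are borrowed. From~\cite{M} we keep the reduction to formal characters and the idea of differentiating graded characters (Lemma~\ref{L:Derivative}). The operators $1+[\rho]T_r$ are the standard intertwiners, or Yang--Baxter elements~\cite{LLT}. Our eigenvectors are multiples of Young's seminormal vectors, whose norms were computed in~\cite{JamesMurphy,JM00} and related to the KLR degrees by Hu and Mathas~\cite[Theorem~3.13]{HM16}. Viewing the Jantzen sum as $S^\vee/S$ is classical (see, for example,~\cite{KN}), and \eqref{E:Sandwich} is an equivariant form of the usual relation between the discriminant and the index of a sublattice. We prove everything that we use from this list.

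Section~\ref{S:Modules} collects the background on Specht modules and their characters. Section~\ref{S:Sublattice} constructs~$N$, and Section~\ref{S:Jantzen} proves \eqref{E:Sandwich} and deduces the Main Theorem.

\section{Cyclotomic Hecke algebras and their modules}\label{S:Modules}

This section fixes notation and states the results that we take from the literature. None of them involves Jantzen filtrations. Fix $\blam\in\Parts$ throughout.

\subsection{Tableau combinatorics}
Identify $\blam$ with its set of \textbf{nodes} $(l,a,b)$, where $1\le l\le\ell$ and $1\le b\le\lambda^{(l)}_a$, ordered lexicographically. The \textbf{content} of $A=(l,a,b)$ is $c(A)=\kappa_l+b-a$. A \textbf{tableau} is a bijection $\t\colon\blam\to\{1,\dots,n\}$, and $\Std(\blam)$ is the set of \textbf{standard} tableaux, which increase along the rows and down the columns of each component. Set $c_k(\t)=c(\t^{-1}(k))$ and $\bc(\t)=(c_1(\t),\dots,c_n(\t))$. Let $I_f=\Z/f\Z$, and let $\bi_f(\t)\in I_f^n$ be the reduction of~$\bc(\t)$.

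The symmetric group, with generators $s_r=(r,r+1)$, acts from the right on the entries of tableaux. Let $\tlam$ be the order-preserving tableau and write $\t=\tlam d(\t)$. Let $|\t|$ be the Coxeter length of~$d(\t)$, which is the number of pairs of nodes $A<B$ with $\t(A)>\t(B)$.

\begin{Lemma}\label{L:Tableaux}
Let $\t,\u\in\Std(\blam)$.
\begin{enumerate}
\item If $\bc(\u)=\bc(\t)$ then $\u=\t$. For $1\le r<n$ we have $c_r(\t)\ne c_{r+1}(\t)$, and if $\bc(\u)=\bc(\t s_r)$ then $\u=\t s_r$.
\item If $\t\ne\tlam$ then $\t=\s s_r$ for some $r$ and some $\s\in\Std(\blam)$ such that $|\t|=|\s|+1$ and $\rho=c_r(\s)-c_{r+1}(\s)$ is at least~$2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $A=(l,a,b)$ and $B=(l',a',b')$ are nodes of~$\blam$ with $l<l'$ then $a+b'\le n$, so $c(A)-c(B)\ge2$ by~\eqref{E:Separation}. Hence the nodes of a given content form a diagonal in one component. Along a diagonal the entries of~$\t$ increase in steps of at least~$2$. So $r$ and $r+1$ lie on different diagonals, and $\t s_r$ also increases along diagonals. A tableau that increases along diagonals is determined by its contents, which proves~(a).

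For (b), choose $r$ so that $A=\t^{-1}(r+1)$ precedes $B=\t^{-1}(r)$. As $\t$ is standard, either $A$ is in an earlier component than~$B$, or $A$ is strictly above and strictly to the right of~$B$. In both cases $\s=\t s_r$ is standard, $|\t|=|\s|+1$ and $\rho=c(A)-c(B)\ge2$.
\end{proof}

For each standard $\t\ne\tlam$ fix a triple $(\s,r,\rho)$ as in~(b), and call it the \textbf{last step} of~$\t$. Let $B_\blam$ be the multiset to which each node $A=(l,a,b)$ of~$\blam$ contributes the integer~$b$ and the integers $c(A)-\kappa_{l'}$, for $l<l'\le\ell$. These are all positive by~\eqref{E:Separation}.

\subsection{Specht modules}
Let $z$ be a unit in an integral domain. For $h\in\Z$ let $[h]=[h]_z$ be the value at~$z$ of the Laurent polynomial $(X^h-1)/(X-1)$. The \textbf{quantum characteristic} of~$z$ is the least $h>0$ with $[h]=0$. The \textbf{cyclotomic Hecke algebra} with parameter~$z$ and multicharge~$\charge$ is generated by $T_1,\dots,T_{n-1}$ and commuting elements $L_1,\dots,L_n$, subject to the braid relations and
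\begin{gather*}
  (T_r-z)(T_r+1)=0,\qquad \textstyle\prod_{l=1}^\ell(L_1-[\kappa_l])=0,\\
  zL_{r+1}=T_rL_rT_r+T_r,\qquad T_rL_k=L_kT_r\quad\text{if }k\ne r,r+1.
\end{gather*}
This presentation, from~\cite[\S2]{HM16}, includes the degenerate case $z=1$. Since $zT_r^{-1}=T_r-z+1$,
\begin{equation}\label{E:Commute}
  T_rL_r=L_{r+1}T_r-1-(z-1)L_{r+1},\qquad
  T_rL_{r+1}=L_rT_r+1+(z-1)L_{r+1}.
\end{equation}

The algebra is cellular by~\cite[Theorem~3.26]{DJM} (see also~\cite[\S2]{HM16}), and the \textbf{Specht modules} are its right cell modules. The Specht module $S^\blam$ is free with basis $m_\t=m_\tlam T_{d(\t)}$, for $\t\in\Std(\blam)$, and its construction commutes with base change. It has a symmetric bilinear form for which every $T_r$ and $L_k$ is self-adjoint, normalised by
\[
  \<m_\tlam,m_\tlam\>m_\tlam
   =m_\tlam\prod_{l=2}^\ell\ \prod_{k=1}^{|\lambda^{(1)}|+\dots+|\lambda^{(l-1)}|}
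       (L_k-[\kappa_l])\sum_{w\in\Sym_\blam}T_w.
\]
Here $\Sym_\blam$ is the row stabiliser of~$\tlam$, and $m_\tlam T_r=zm_\tlam$ whenever $s_r\in\Sym_\blam$. By~\cite[Proposition~3.7]{JM00}, the $L_k$ act triangularly on the basis $\{m_\t\}$ with diagonal entries $[c_k(\t)]$, and $m_\tlam L_k=[c_k(\tlam)]m_\tlam$. The Poincar\'e polynomial of~$\Sym_\blam$ is $\prod_{(l,a,b)\in\blam}[b]$, and $[c]-[c']=z^{c'}[c-c']$, so
\begin{equation}\label{E:FirstNorm}
  \<m_\tlam,m_\tlam\>=z^{j}\prod_{h\in B_\blam}[h]\qquad\text{for some }j\in\Z.
\end{equation}

\subsection{Formal characters}
From now on $\Ocal=F[x]_{(x)}$ and $z=x+\xi$. Let $\LL$ be the polynomial ring $\Ocal[L_1,\dots,L_n]$. For $\bi\in I_e^n$ let $F_\bi$ be the simple $\LL$-module~$F$ on which $L_k$ acts as $[i_k]_\xi$. The \textbf{character} of an $\LL$-module $M$ of finite length is
\[
  \ch M=\sum_{\bi\in I_e^n}[M:F_\bi]\,\bi\in\Z[I_e^n].
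\]
This is additive on short exact sequences. For an $\HH_F$-module it is the usual formal character, which records the dimensions of the generalised eigenspaces of $L_1,\dots,L_n$. Modules for $\HH_{\C,f}$ likewise have characters in $\Z[I_f^n]$.

\begin{Theorem}\label{T:Injective}
The map $\ch\colon\Rep\HH_F\to\Z[I_e^n]$ is injective.
\end{Theorem}

This is the linear independence of the characters of the simple modules of the affine Hecke algebra. See~\cite[\S5.5]{Vazirani} for $\xi\ne1$ and~\cite[Theorem~5.3.1]{Kleshchev} for $\xi=1$. It holds for every~$F$ because a cellular algebra is split over every field.

Suppose that $e$ divides~$f$, and let $\pi_f\colon\Z[I_f^n]\to\Z[I_e^n]$ be reduction modulo~$e$. By the triangular action of the~$L_k$,
\[
  \pi_f(\ch S^\blam_{\C,f})=\sum_{\t\in\Std(\blam)}\bi_e(\t)=\ch S^\blam_F.
\]
The Specht modules span $\Rep\HH_{\C,f}$, by cellularity. So, by Theorem~\ref{T:Injective}, there is a unique homomorphism $\mathsf A_{f,e}\colon\Rep\HH_{\C,f}\to\Rep\HH_F$ with $\ch\circ\,\mathsf A_{f,e}=\pi_f\circ\ch$.

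\begin{Definition}\label{D:E}
For $\bmu\in\Kcal_f$ set $[E^\bmu_{f,e}]=\mathsf A_{f,e}[D^\bmu_{\C,f}]$, so that $\ch E^\bmu_{f,e}=\pi_f(\ch D^\bmu_{\C,f})$.
\end{Definition}

These are the classes that appear in~\cite{M}, where $\mathsf A_{f,e}$ is characterised by the same property. (The modules used there for $f=e$ have the same characters as the $D^\bmu_{\C,e}$, so their classes are the $[E^\bmu_{e,e}]$.) If $p>0$ and $f=ep^r$ then $\mathsf A_{f,e}$ is the usual decomposition map for $\zeta_f\mapsto\xi$, since both maps send each Specht module to the corresponding Specht module. Hence $[E^\bmu_{f,e}]$ is the class of a module.

\subsection{Graded Specht modules}
The algebra $\HH_{\C,f}$ is graded by its isomorphism with a cyclotomic KLR algebra~\cite{BK:Iso}. The generalised eigenspaces of a graded module are graded, and recording their graded dimensions gives the \textbf{graded character}~$\ch_q$. By~\cite{BKW,HM10}, the Specht modules and the simple modules have graded lifts $\mathbb S^\blam_f$ and $\mathbb D^\bmu_f$, and $d^f_{\blam\bmu}(q)$ is the graded multiplicity of $\mathbb D^\bmu_f$ in~$\mathbb S^\blam_f$. The module $\mathbb S^\blam_f$ has a homogeneous basis indexed by $\Std(\blam)$, which gives
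\begin{equation}\label{E:GradedCharacter}
  \sum_{\t\in\Std(\blam)}q^{\deg_f\t}\,\bi_f(\t)=\ch_q\mathbb S^\blam_f
   =\sum_{\bmu\in\Kcal_f}d^f_{\blam\bmu}(q)\ch_q\mathbb D^\bmu_f.
\end{equation}
Each $\mathbb D^\bmu_f$ is self-dual~\cite[Proposition~2.18]{HM10}, so $\ch_q\mathbb D^\bmu_f$ is invariant under $q\mapsto q^{-1}$.

Set $\delta_f(h)=1$ if $f$ divides~$h$, and $\delta_f(h)=0$ otherwise. The degrees in \eqref{E:GradedCharacter}, defined in~\cite[\S3.5]{BKW}, satisfy
\begin{equation}\label{E:Degree}
  \deg_f\tlam=\sum_{h\in B_\blam}\delta_f(h),\qquad
  \deg_f\t-\deg_f\s=\delta_f(\rho-1)-2\delta_f(\rho)+\delta_f(\rho+1),
\end{equation}
where $(\s,r,\rho)$ is the last step of~$\t$. The first equation is the definition of the degree applied to~$\tlam$: when the node $(l,a,b)$ is added there are no removable nodes below it, and the addable nodes below it are $(l,a+1,1)$ and $(l',1,1)$, for $l'>l$. The right-hand side of the second is minus the Cartan integer of the residues of $r$ and $r+1$. This is the degree of the KLR generator $\psi_r$ that takes $\s$ to~$\t$; see~\cite[Proposition~3.13]{BKW}.

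\begin{Lemma}\label{L:Derivative}
If $f>1$ then
$\displaystyle\sum_{\t\in\Std(\blam)}(\deg_f\t)\,\bi_f(\t)
   =\sum_{\bmu\in\Kcal_f}(d^f_{\blam\bmu})'(1)\ch D^\bmu_{\C,f}$.
\end{Lemma}

\begin{proof}
Differentiate \eqref{E:GradedCharacter} at $q=1$. The derivative of $\ch_q\mathbb D^\bmu_f$ vanishes there because of the symmetry $q\mapsto q^{-1}$.
\end{proof}

\section{An orthogonal sublattice of the Specht module}\label{S:Sublattice}

Write $S=S^\blam_\Ocal$, $K=F(x)$ and $S_K=S\otimes_\Ocal K$. In this section we construct an orthogonal basis of~$S_K$ that lies in~$S$, and find its norms and leading coefficients.

A vector $v\in S_K$ has \textbf{weight} $\bc\in\Z^n$ if $vL_k=[c_k]v$ for all~$k$. The elements $[h]\in\Ocal$, for $h\in\Z$, are distinct and the $L_k$ are self-adjoint, so vectors of different weights are orthogonal.

\begin{Lemma}\label{L:Intertwiner}
Suppose that $v$ has weight $\bc$ and that $\rho=c_r-c_{r+1}\ne0$. Let $Y=1+[\rho]T_r$. Then the weight of $vY$ is $\bc$ with $c_r$ and $c_{r+1}$ interchanged, and
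\[
  \<vY,vY\>=z[\rho-1][\rho+1]\<v,v\>.
\]
\end{Lemma}

\begin{proof}
Since $1+(z-1)[h]=z^h$, the relations \eqref{E:Commute} give
\[
  vT_rL_r=[c_{r+1}]vT_r-z^{c_{r+1}}v,\qquad
  vT_rL_{r+1}=[c_r]vT_r+z^{c_{r+1}}v.
\]
As $[c_r]-[c_{r+1}]=z^{c_{r+1}}[\rho]$, it follows that $vYL_r=[c_{r+1}]vY$ and $vYL_{r+1}=[c_r]vY$. The other $L_k$ commute with~$Y$, so $vY$ has the stated weight. In particular, $\<vY,v\>=0$. Finally,
\[
  (Y-[\rho+1])(Y+z[\rho-1])=[\rho]^2(T_r-z)(T_r+1)=0,
\]
so $Y^2\in z[\rho-1][\rho+1]+\Ocal Y$. Substitute this into $\<vY,vY\>=\<vY^2,v\>$.
\end{proof}

\begin{Definition}\label{D:Vectors}
Set $v_\tlam=m_\tlam$ and $a_\tlam=1$. If $\t\in\Std(\blam)$ has last step $(\s,r,\rho)$, set
\[
  v_\t=v_\s(1+[\rho]T_r)\in S\qquad\text{and}\qquad a_\t=[\rho]a_\s\in\Ocal.
\]
Let $N$ be the $\Ocal$-span of $\{v_\t\mid\t\in\Std(\blam)\}$.
\end{Definition}

By Lemma~\ref{L:Intertwiner}, the vector $v_\t$ has weight $\bc(\t)$ and
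\begin{equation}\label{E:Norm}
  \<v_\t,v_\t\>=z[\rho-1][\rho+1]\<v_\s,v_\s\>.
\end{equation}
These norms are non-zero, by \eqref{E:FirstNorm} and because $\rho\ge2$, and the weights are distinct by Lemma~\ref{L:Tableaux}(a). Hence the $v_\t$ form an orthogonal basis of~$S_K$, and the form is non-degenerate.

\begin{Lemma}\label{L:Triangular}
Let $V_j$ be the $K$-span of the $v_\u$ with $|\u|\le j$. Then $v_\t\equiv a_\t m_\t\pmod{V_{|\t|-1}}$ for all $\t\in\Std(\blam)$.
\end{Lemma}

\begin{proof}
Let $\u\in\Std(\blam)$ and $1\le r<n$, and set $\sigma=c_r(\u)-c_{r+1}(\u)\ne0$. The vector $v_\u(1+[\sigma]T_r)$ has weight $\bc(\u s_r)$. By Lemma~\ref{L:Tableaux}(a), it is a multiple of $v_{\u s_r}$ if $\u s_r$ is standard, and it is zero otherwise. Since $|\u s_r|\le|\u|+1$, this shows that $V_jT_r\subseteq V_{j+1}$ for all~$j$.

The lemma is clear for $\tlam$. If $\t$ has last step $(\s,r,\rho)$ then $m_\t=m_\s T_r$ so, by induction on~$|\t|$,
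\[
  v_\t=v_\s+[\rho]v_\s T_r\equiv[\rho]a_\s m_\s T_r=a_\t m_\t\pmod{V_{|\s|}}.\qedhere
\]
\end{proof}

\section{Jantzen characters}\label{S:Jantzen}

We now compute the character of the Jantzen sum from the lattice~$N$ and compare the answer with~\eqref{E:Degree}. Let $\nu_x$ be the valuation of~$\Ocal$.

\subsection{Dual lattices}
The \textbf{dual} of a lattice $M\subseteq S_K$ is $M^\vee=\{u\in S_K\mid\<u,M\>\subseteq\Ocal\}$. The lattices in the chain
\[
  N\subseteq S\subseteq S^\vee\subseteq N^\vee
\]
are all $\LL$-stable, because the $v_\t$ are weight vectors and the $L_k$ are self-adjoint.

\begin{Proposition}\label{P:Jantzen}
For $\t\in\Std(\blam)$ let $g(\t)=\nu_x(\<v_\t,v_\t\>)-2\nu_x(a_\t)$. Then
\[
  \sum_{k>0}\ch J_k(S^\blam_F)=\ch(S^\vee/S)=\sum_{\t\in\Std(\blam)}g(\t)\,\bi_e(\t).
\]
\end{Proposition}

\begin{proof}
The modules $M_k=x^{-k}S\cap S^\vee$ increase from $M_0=S$ to~$S^\vee$. Since $J_k(S)=S\cap x^kS^\vee$, multiplication by $x^k$ identifies $M_k/M_{k-1}$ with $J_k(S)/(J_k(S)\cap xS)\cong J_k(S^\blam_F)$. This proves the first equality.

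The form identifies $N^\vee/S^\vee$ with $\Hom_\Ocal(S/N,K/\Ocal)$ as an $\LL$-module. The functor $\Hom_\Ocal(-,K/\Ocal)$ is exact and fixes each~$F_\bi$, so $\ch(N^\vee/S^\vee)=\ch(S/N)$. This proves~\eqref{E:Sandwich}.

By orthogonality, $N^\vee/N$ is the direct sum of the modules $\Ocal/\<v_\t,v_\t\>\Ocal$, with $L_k$ acting as $[c_k(\t)]$. Hence
\[
  \ch(N^\vee/N)=\sum_\t\nu_x(\<v_\t,v_\t\>)\,\bi_e(\t).
\]
Next, list the standard tableaux so that $|\t|$ weakly increases. By Lemma~\ref{L:Triangular}, the first $j$ of the $v_\t$ and the first $j$ of the $m_\t$ span the same $\LL$-stable subspace $U_j$ of~$S_K$. If $\t$ is the $j$th tableau then $L_k$ acts on the line $U_j/U_{j-1}$ as $[c_k(\t)]$. The images of $S\cap U_j$ and $N\cap U_j$ in this line are generated by $m_\t$ and by $v_\t\equiv a_\t m_\t$, respectively. So $S/N$ is filtered by the modules $\Ocal/a_\t\Ocal$, and
\[
  \ch(S/N)=\sum_\t\nu_x(a_\t)\,\bi_e(\t).
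\]
The second equality now follows from~\eqref{E:Sandwich}.
\end{proof}

\subsection{The positive sum formula}
Let $w_f$ be the factor attached to~$f$ in the Main Theorem. That is, if $\xi\ne1$ then $w_e=1$ and, when $p>0$, $w_{ep^r}=p^r-p^{r-1}$ for $r>0$. If $\xi=1$ then $w_{ep^r}=p^{r+1}-p^r$ for $r\ge0$. All other $w_f$ are zero.

\begin{Lemma}\label{L:Valuation}
If $h>0$ then $\nu_x([h])=\sum_{f>1}w_f\,\delta_f(h)$.
\end{Lemma}

\begin{proof}
Both sides vanish unless $e$ divides~$h$, so assume that it does. Write $h=h_0P$, where $P$ is the largest power of~$p$ dividing~$h$, and $P=1$ if $p=0$. Then $\xi$ is a simple root of $X^{h_0}-1$, so $z^h-1=(z^{h_0}-1)^P$ has valuation~$P$. Therefore $\nu_x([h])$ equals $P$ if $\xi\ne1$, and $P-1$ if $\xi=1$. The right-hand side telescopes to the same value.
\end{proof}

The next result is the Main Theorem, with its two cases combined.

\begin{Theorem}\label{T:Main}
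In $\Rep\HH_F$,
\[
  \sum_{k>0}[J_k(S^\blam_F)]
    =\sum_{f:\,w_f\ne0}w_f\sum_{\bmu\in\Kcal_f}(d^f_{\blam\bmu})'(1)[E^\bmu_{f,e}].
\]
The integers $(d^f_{\blam\bmu})'(1)$ are non-negative, and they vanish for large~$f$.
\end{Theorem}

\begin{proof}
By \eqref{E:Degree}, if $f$ is large then $\deg_f\t=0$ for all $\t\in\Std(\blam)$. For such~$f$ the derivatives vanish, by Lemma~\ref{L:Derivative} and Theorem~\ref{T:Injective} for~$\HH_{\C,f}$. So all of the sums below are finite.

By \eqref{E:FirstNorm}, \eqref{E:Norm} and Definition~\ref{D:Vectors},
\[
  g(\tlam)=\sum_{h\in B_\blam}\nu_x([h]),\qquad
  g(\t)-g(\s)=\nu_x([\rho-1])-2\nu_x([\rho])+\nu_x([\rho+1]),
\]
where $(\s,r,\rho)$ is the last step of~$\t$. These are the equations \eqref{E:Degree} with $\nu_x([h])$ in place of $\delta_f(h)$. Hence $g(\t)=\sum_fw_f\deg_f\t$, by Lemma~\ref{L:Valuation}. Proposition~\ref{P:Jantzen}, Lemma~\ref{L:Derivative} and Definition~\ref{D:E} now give
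\[
  \sum_{k>0}\ch J_k(S^\blam_F)
   =\sum_{f:\,w_f\ne0}w_f\,\pi_f\Bigl(\sum_\t(\deg_f\t)\,\bi_f(\t)\Bigr)
   =\sum_{f:\,w_f\ne0}w_f\sum_{\bmu\in\Kcal_f}(d^f_{\blam\bmu})'(1)\ch E^\bmu_{f,e},
\]
and the formula follows from Theorem~\ref{T:Injective}.

Finally, apply the formula with $F=\C$ and $\xi=\zeta_f$. It says that $(d^f_{\blam\bmu})'(1)$ is the multiplicity of $D^\bmu_{\C,f}$ in $\bigoplus_{k>0}J_k(S^\blam_{\C,f})$, so this integer is non-negative.
\end{proof}

Two examples with one-dimensional Specht modules explain how our statement differs from the one in~\cite{M}. For such a module the Jantzen sum is $\nu_x(\<m_\tlam,m_\tlam\>)[S^\blam_F]$.

\begin{Example}\label{Ex:Degenerate}
Let $\xi=1$, $\ell=1$ and $\blam=(p^2)$. Then $\<m_\tlam,m_\tlam\>=[1][2]\cdots[p^2]$ has valuation $(p-1)^2+(p^2-1)=2p(p-1)$. The module $\mathbb S^\blam_f$ is concentrated in degree $\lfloor p^2/f\rfloor$, so the first formula in the Main Theorem would give the multiplicity $p+(p-1)=2p-1$. That formula therefore fails for $\xi=1$, for every prime~$p$. The second formula gives $(p-1)p+(p-1)p$, as it should.\hfill$\Diamond$
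\end{Example}

\begin{Example}\label{Ex:Charge}
Let $\xi\ne1$, $p>0$, $\ell=2$ and $\blam=(1|\emptyset)$. The Jantzen sum is $\nu_x([\kappa_1-\kappa_2])[S^\blam_F]$. This is $[S^\blam_F]$ if $\kappa_1-\kappa_2=e$, and $p[S^\blam_F]$ if $\kappa_1-\kappa_2=ep$, although for fixed $\kappa_2$ the algebra $\HH_F$ is the same in both cases. So the multicharge of $\HH_{\C,f}$ cannot be an arbitrary lift of $\charge$ modulo~$e$.\hfill$\Diamond$
\end{Example}

\begin{Remark}
The particular choice of $\Ocal$ and $z$ matters only in Lemma~\ref{L:Valuation}. Let $\Ocal$ be any discrete valuation ring with residue field~$F$, and let $z$ be a lift of~$\xi$ with $[h]\ne0$ for all $h>0$. Since $[h]=\prod_{1<f\mid h}\Phi_f(z)$, where $\Phi_f$ is the $f$th cyclotomic polynomial, the lemma holds with $w_f=\nu_x(\Phi_f(z))$. If $w_f\ne0$ then $[f]_\xi=0$, so $e$ divides~$f$, and Theorem~\ref{T:Main} holds with the same proof. Taking $\Ocal=\Z_{(p)}$, $z=1$ and $\ell=1$ gives a positive form of Schaper's $p$-adic formula for the symmetric groups, in which $w_f=1$ for $f=p,p^2,\dots$ and all other $w_f$ are zero.
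\end{Remark}

\begin{thebibliography}{99}

\bibitem{BK:Iso}
J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem{BK:Decomp}
J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009), 1883--1942.

\bibitem{BKW}
J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. \textbf{655} (2011), 61--87.

\bibitem{DJM}
R.~Dipper, G.~James and A.~Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998), 385--416.

\bibitem{HM10}
J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type~$A$}, Adv. Math. \textbf{225} (2010), 598--642.

\bibitem{HM16}
J.~Hu and A.~Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke algebras of type~$A$}, Math. Ann. \textbf{364} (2016), 1189--1254.

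\bibitem{JM97}
G.~James and A.~Mathas, \emph{A $q$-analogue of the Jantzen--Schaper theorem}, Proc. London Math. Soc. (3) \textbf{74} (1997), 241--274.

\bibitem{JM00}
G.~James and A.~Mathas, \emph{The Jantzen sum formula for cyclotomic $q$-Schur algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5381--5404.

\bibitem{JamesMurphy}
G.~D. James and G.~E. Murphy, \emph{The determinant of the Gram matrix for a Specht module}, J. Algebra \textbf{59} (1979), 222--235.

\bibitem{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Kleshchev}
A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem{KN}
M.~K\"unzer and G.~Nebe, \emph{Elementary divisors of Gram matrices of certain Specht modules}, arXiv:math/0203129.

\bibitem{LLT}
A.~Lascoux, B.~Leclerc and J.-Y. Thibon, \emph{Flag varieties and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{40} (1997), 75--90.

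\bibitem{Li}
G.~Li, \emph{Integral basis theorem of cyclotomic Khovanov--Lauda--Rouquier algebras of type~$A$}, J. Algebra \textbf{482} (2017), 1--101.

\bibitem{M}
A.~Mathas, \emph{Positive Jantzen sum formulas for cyclotomic Hecke algebras}, arXiv:2106.15486 (2021). Our comments refer to the arXiv version.

\bibitem{RH}
S.~Ryom-Hansen, \emph{The Schaper formula and the Lascoux, Leclerc and Thibon algorithm}, Lett. Math. Phys. \textbf{64} (2003), 213--219.

\bibitem{Schaper}
K.-D. Schaper, \emph{Charakterformeln f\"ur Weyl-Moduln und Specht-Moduln in Primcharakteristik}, Diplomarbeit, Bonn, 1981.

\bibitem{Vazirani}
M.~Vazirani, \emph{Irreducible modules over the affine Hecke algebra: a strong multiplicity one result}, Ph.D. thesis, University of California, Berkeley, 1999.

\bibitem{Yvonne}
X.~Yvonne, \emph{A conjecture for $q$-decomposition matrices of cyclotomic $v$-Schur algebras}, J. Algebra \textbf{304} (2006), 419--456.

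\end{thebibliography}

\end{document}
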